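\documentclass[11pt,fleqn]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{natbib}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\agr}{\mathrm{agr}}

\begin{document}

\title{Teams without a Mediator: The Worst-Case Duality Gap}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent\textbf{Abstract.} The minimax theorem fails for two opposing teams whose members randomize independently. For teams of $k$ agents with $m$ actions each and payoffs in $[-1,1]$, write the largest duality gap as $2(1-\delta)$. Schulman and Vazirani found $\delta$ for $m=2$, and its leading exponent for large teams when $m\geq3$. We determine $\delta$ up to absolute constants for all $m\geq 3$ and $k\geq 2$: within a factor of two, it is $(1/m+\Theta(1/t))^{k-1}$, where $t=k\log(1+\sqrt{m/k})$. In particular, $\delta=m^{-k}e^{\Theta(\sqrt k)}$ for every fixed $m\geq3$, unlike in the binary case, and $\delta=\Theta((\log m)^{1-k})$ for every fixed $k$. Both the upper and the lower bound are new.

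\section{Introduction}

Many conflicts set one group against another. Divisions of rival firms choose where to compete, and patrols guard a border against a ring of smugglers. A group with access to a mediator acts as a single player, and the minimax theorem says that it loses nothing by committing to its strategy first. A group whose members must randomize separately has no such protection. The advantage of committing last is then positive and is known as the duality gap. How large can it be?

This paper answers the question, up to absolute constants, for all team sizes and all numbers of actions. It is convenient to think of two teams dividing a unit prize. With mediators, the shares they can guarantee add up to one. Let $\delta(m,k)$ be the smallest possible sum of guarantees without mediators, when each team has $k$ agents and each agent has $m$ actions. \citet{SV} show that $\delta(2,k)=2^{1-k}$ and that, for $m\geq3$, $\delta(m,k)=m^{-(1-o(1))k}$ as teams grow. This leaves open whether the binary formula extends to $m^{1-k}$, how large the correction is if it does not, and what happens when teams are small and actions are many.

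A simple calculation conveys the main force. Suppose a team has a correlated strategy that secures half of the prize and is spread evenly over $n$ action profiles. If all agents randomize uniformly, each of these profiles occurs with probability $m^{-k}$. The agents can raise all $n$ probabilities at once unless some mixture of the profiles has uniform marginals. Uniformity imposes $k(m-1)$ linear conditions on $n$ weights, so for small $n$ one expects room for improvement. The conditions may, however, be redundant, and this is what happens in the worst binary game. We show that with three or more actions the redundancy can always be broken by giving up fewer than half of the profiles, which the team can afford. The remaining probabilities can then be multiplied by $e^{\Omega(km/n)}$, as long as $n$ is at least of order $m$.

\paragraph{The Size of the Gap} Section~\ref{sec:main} states a single formula for $\delta(m,k)$. For large teams, it exceeds the benchmark $m^{1-k}$ by a factor of $e^{\Theta(\sqrt{km})}$. For small teams, it decays only as a power of $\log m$.

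\paragraph{Guarantees and Worst-Case Games} Section~\ref{sec:lower} explains how one of the teams secures the stated share in any game. Section~\ref{sec:upper} builds symmetric games in which neither team can do substantially better. In these games, each team must coordinate on a word of a random code, and the two words then meet in a random contest.

\subsection*{Related literature}

\citet{vSK} introduced team-maxmin equilibria for a team facing one adversary. \citet{Basilico} show that a mediator multiplies such a team's guarantee by at most $m^{k-1}$, and that this ratio is attained. \citet{SV} introduced the two-team duality gap and obtained the estimates quoted above, which are the best ones we know of. Our results imply that the worst-case ratio $m^{k-1}$ cannot hold for both teams at once when $m\geq3$ and the game is large. The computational side of independent team play is studied by \citet{Borgs}, \citet{Hansen}, and \citet{APSY}.

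Several of our tools are standard. We sparsify optimal strategies by sampling, as in \citet{Althofer} and \citet{LY}. We use the optimality condition for entropy minimization of \citet{Csiszar}, and the inequality between trace and rank familiar from \citet{Alon}. Like earlier worst-case examples, including those of \citet{SV}, our games reward a small set of coordinated profiles, and we claim no novelty for this template. Random tournaments in which every small set is beaten by one vertex go back to \citet{Erdos}, and our contest has the ratio form of \citet{BT}. We also use a concentration bound of \citet{Agrawal}. The new ingredients are Proposition~\ref{prop:tilt}, the reduction to a short list of opposing profiles that precedes its use, and the adaptation of the tournament to the code.

\section{Model}\label{sec:model}

Each of two teams has $k\geq2$ agents, and each agent chooses an action in $[m]=\{1,\ldots,m\}$. A team's action profiles form the set $X=[m]^k$. A \textbf{game} is a function $W\colon X\times X\to[0,1]$, extended bilinearly to distributions. At profiles $x$ and $y$, the first team receives $W(x,y)$ and the second receives $1-W(x,y)$. The game is \textbf{symmetric} if $W(x,y)+W(y,x)=1$ for all $x,y$.

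Let $\Pi$ be the set of product distributions $p=p_1\times\cdots\times p_k$ on $X$. Without mediators, the teams can guarantee
\[
\alpha=\max_{p\in\Pi}\min_{y\in X}W(p,y)\qquad\text{and}\qquad \beta=\max_{q\in\Pi}\min_{x\in X}\big(1-W(x,q)\big).
\]
In the normalization of \citet{SV}, the payoff is $2W-1\in[-1,1]$. The \textbf{duality gap}, the difference between its minmax and its maxmin over product strategies, equals $2(1-\alpha-\beta)$. The largest gap is therefore $2(1-\delta(m,k))$, where
\[
\delta(m,k)=\min_W\,(\alpha+\beta).
\]

With mediators, the game has a value $v$, and the first team has a distribution $P$ on $X$ with $W(P,y)\geq v$ for all $y$. If one agent follows her marginal of $P$ and the others randomize uniformly, every profile $x$ has probability at least $m^{1-k}P(x)$. Thus $m^{1-k}v\leq\alpha\leq v$. The same reasoning for the second team gives the known bounds
\begin{equation}\label{eq:benchmark}
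m^{1-k}\leq\delta(m,k)\leq1.
\end{equation}

\paragraph{Matching pennies for teams} Let $m=2$, and call a team coordinated if all its members take the same action. A coordinated team takes the prize from an uncoordinated one, and two uncoordinated teams split it. Two coordinated teams play matching pennies. Independent agents put probability at most $2^{-k}$ on one of the two unanimous profiles, so $\alpha=\beta=2^{-k}$. Hence the lower bound in~\eqref{eq:benchmark} is attained. We will see that this is a peculiarity of binary actions.

\section{A Characterization of the Worst-Case Gap}\label{sec:main}

Logarithms are natural throughout. The gap is governed by the scale
\[
t=t(m,k)=k\log\Big(1+\sqrt{m/k}\Big).
\]

\begin{theorem}\label{th:main}
There are absolute constants $c,C>0$ such that, for all $m\geq3$ and $k\geq2$,
\[
\frac12\left(\frac1m+\frac ct\right)^{k-1}\ \leq\ \delta(m,k)\ \leq\ \left(\frac1m+\frac Ct\right)^{k-1}.
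\]
The upper bound is achieved by a symmetric game.
\end{theorem}

The lower bound is proved in Appendix~\ref{app:lower} and the upper bound in Appendix~\ref{app:upper}. The term $1/m$ reflects uniform randomization. The term $1/t$ reflects the possibility of concentrating on about $t$ well-chosen profiles.

When $k\geq m$, the scale $t$ lies between $\sqrt{km}\,\log2$ and $\sqrt{km}$. The second term is then at most comparable to the first, but its effect compounds across agents.

\begin{corollary}\label{cor:large}
Uniformly over $k\geq m\geq3$, we have $\delta(m,k)=m^{-k}e^{\Theta(\sqrt{km})}$.
\end{corollary}

Thus $m^k\delta(m,k)$ equals $2$ for every $k$ when $m=2$, but grows exponentially in $\sqrt k$ for each $m\geq3$. At the other extreme, $t$ is of order $\log m$ when $k$ is fixed, and the second term dominates.

\begin{corollary}\label{cor:small}
For every fixed $k\geq2$, we have $\delta(m,k)=\Theta\big((\log m)^{1-k}\big)$ as $m\to\infty$.
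\end{corollary}

For example, the largest gap in a game of two against two is $2-\Theta(1/\log m)$, whereas~\eqref{eq:benchmark} allows $2-2/m$. The theorem also delimits the estimate $\delta=m^{-(1-o(1))k}$. When $m\to\infty$, it is valid exactly if $k\geq m^{1-o(1)}$.

\section{Guarantees without Correlation}\label{sec:lower}

One of the teams, say the first, can secure half of the prize with a mediator. If the second team's guarantee is small, then uniform randomization must serve it badly. Some profile $x^0$ of the first team therefore does well against all but $2\beta m^k$ opposing profiles. To handle these exceptions, it suffices to sample a number of profiles $x^1,\ldots,x^n$ from the correlated strategy that is logarithmic in $\beta m^k$. Any $51\%$ of the sample then contains a useful reply to each exception.

The remaining task does not involve payoffs: we must make $x^0$ and a majority of the sample likely under one product distribution. Let $\agr(x,x')$ be the fraction of agents whose actions in $x$ and $x'$ coincide.

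\begin{proposition}\label{prop:tilt}
There is an absolute constant $c_0\in(0,1/100)$ with the following property. Let $m\geq3$, $n\geq1$, and $x^0,x^1,\ldots,x^n\in X$. If $m=3$, assume also that $\frac1n\sum_{i=1}^n\agr(x^i,x^0)\geq\frac1{13}$. Put $g=c_0\min\{k,\,km/n\}$. Then some $p\in\Pi$ satisfies
\[
p(x^i)\geq m^{-k}e^{g}
\]
for $i=0$ and for at least $0.51n$ of the indices $i\in[n]$.
\end{proposition}

The idea is to forbid some actions of one agent and discard the profiles that use them. If the surviving profiles cannot all be made more likely, then some mixture of them has nearly uniform marginals on average across agents. Yet this mixture is far from uniform for the restricted agent. If this happens for many restrictions, we obtain a matrix of rank at most $n+1$ whose diagonal entries are large and whose other entries are small on average. This is impossible when $n$ is small.

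The third action is what makes the restrictions affordable. With two actions, forbidding one may discard exactly half of the sample, and that half may contain every useful reply to some opposing profile.

The argument also explains the scale $t$. When $k\geq m$, a sample of size $n\approx\log(\delta m^k)$ yields $\log(\delta m^k)\gtrsim km/n$, and hence $\log(\delta m^k)\gtrsim\sqrt{km}$.

\section{Construction of Games with a Large Gap}\label{sec:upper}

Take distinct profiles $z^1,\ldots,z^s\in X$, called \textbf{codewords}, and a tournament on $[s]$. They define a symmetric game. A team that plays a codeword takes the prize from a team that does not. If the teams play distinct codewords, the tournament selects the winner. In all other cases the prize is split. If codeword $j$ beats every member of $H\subseteq[s]$, then for every $p\in\Pi$,
\begin{equation}\label{eq:reply}
W(p,z^j)\leq\sum_{i\notin H}p(z^i).
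\end{equation}
We want a code on which product distributions are concentrated on few words, and a tournament in which those words have a common conqueror.

\begin{proposition}\label{prop:construction}
There is an absolute constant $C$ such that, for all $m\geq3$ and $k\geq2$, some symmetric game has $\alpha+\beta\leq(1/m+C/t)^{k-1}$.
\end{proposition}

We use a random code with $s=e^{\Theta(t)}$ words. In a uniformly random tournament, any set of up to a constant times $t$ words has a common conqueror, which suffices when $m=O(k)$. For larger $m$ a difficulty arises. A team can fix the actions of some members and thereby give substantial probability to many more than $t$ codewords.

Such codewords resemble one another, and we exploit this resemblance. Each codeword receives a random forecast of the opposing profile, and a contest favors the codeword whose forecast is more accurate. A large set of similar codewords is then likely to be beaten by a codeword that happens to forecast their common features.

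\section{Discussion}

Correlation is known to be valuable to a team, and a single team can lose a factor of $m^{k-1}$ without it. Our results show that two opposing teams cannot both be so vulnerable in a large game, unless actions are binary. The vulnerability of one team supplies the other with a profile that wins almost always, and this makes coordination easier.

Our bounds match up to the constants $c$ and $C$ and the factor of two, and we have not tried to optimize them. In particular, we do not find the exact value of $\delta(m,k)$ for any particular $m\geq3$. It would be interesting to know whether $\log(m^k\delta(m,k))/\sqrt k$ converges for fixed $m$, and how the formula changes for teams of different sizes.

\begin{thebibliography}{99}
\bibitem[Agrawal(2020)]{Agrawal} Agrawal, R. (2020): ``Finite-sample concentration of the multinomial in relative entropy,'' \emph{IEEE Transactions on Information Theory}, 66; arXiv:1904.02291.
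\bibitem[Alon(2009)]{Alon} Alon, N. (2009): ``Perturbed identity matrices have high rank: Proof and applications,'' \emph{Combinatorics, Probability and Computing}, 18, 3--15.
\bibitem[Alth\"ofer(1994)]{Althofer} Alth\"ofer, I. (1994): ``On sparse approximations to randomized strategies and convex combinations,'' \emph{Linear Algebra and its Applications}, 199, 339--355.
\bibitem[Anagnostides et al.(2026)]{APSY} Anagnostides, I., I. Panageas, T. Sandholm, and J. Yan (2026): ``The computational complexity of team zero-sum games,'' arXiv:2606.16139.
\bibitem[Basilico et al.(2017)]{Basilico} Basilico, N., A. Celli, G. De Nittis, and N. Gatti (2017): ``Team-maxmin equilibrium: Efficiency bounds and algorithms,'' \emph{Proceedings of AAAI}; arXiv:1611.06134.
\bibitem[Borgs et al.(2010)]{Borgs} Borgs, C., J. Chayes, N. Immorlica, A. T. Kalai, V. Mirrokni, and C. Papadimitriou (2010): ``The myth of the folk theorem,'' \emph{Games and Economic Behavior}, 70, 34--43.
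\bibitem[Bradley and Terry(1952)]{BT} Bradley, R. A., and M. E. Terry (1952): ``Rank analysis of incomplete block designs: I. The method of paired comparisons,'' \emph{Biometrika}, 39, 324--345.
\bibitem[Csisz\'ar(1975)]{Csiszar} Csisz\'ar, I. (1975): ``$I$-divergence geometry of probability distributions and minimization problems,'' \emph{Annals of Probability}, 3, 146--158.
\bibitem[Erd\H{o}s(1963)]{Erdos} Erd\H{o}s, P. (1963): ``On a problem in graph theory,'' \emph{Mathematical Gazette}, 47, 220--223.
\bibitem[Hansen et al.(2008)]{Hansen} Hansen, K. A., T. D. Hansen, P. B. Miltersen, and T. B. S{\o}rensen (2008): ``Approximability and parameterized complexity of minmax values,'' \emph{Proceedings of WINE}; arXiv:0806.4344.
\bibitem[Lipton and Young(1994)]{LY} Lipton, R. J., and N. E. Young (1994): ``Simple strategies for large zero-sum games with applications to complexity theory,'' \emph{Proceedings of STOC}, 734--740.
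\bibitem[Schulman and Vazirani(2019)]{SV} Schulman, L. J., and U. V. Vazirani (2019): ``The duality gap for two-team zero-sum games,'' \emph{Games and Economic Behavior}, 115, 336--345. Preliminary version in \emph{ITCS 2017}.
\bibitem[von Stengel and Koller(1997)]{vSK} von Stengel, B., and D. Koller (1997): ``Team-maxmin equilibria,'' \emph{Games and Economic Behavior}, 21, 309--321.
\end{thebibliography}

\appendix

\section{Preliminary Estimates}

Throughout the appendices, $m\geq3$ and $k\geq2$. Write $a=\sqrt{m/k}$, so that $e^t=(1+a)^k$. The inequalities $\frac a{1+a}\leq\log(1+a)\leq a$ give $t\leq ka$ and $a\leq m/t\leq a(1+a)$. Also, $(1+a)^k\geq1+ka$ and $1+a\leq m$. Hence
\begin{equation}\label{eq:scale}
t^2\leq km,\qquad e^t\leq(1+m/t)^k\leq e^{2t},\qquad 1+\sqrt{km}\leq e^t\leq m^k.
\end{equation}
In particular, $t>1$.

For a distribution $\pi$ on $[m]$, let $D(\pi)=\sum_\sigma\pi(\sigma)\log(m\pi(\sigma))$ be its relative entropy with respect to the uniform distribution. We use Pinsker's inequality and the comparison with Hellinger distance:
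\begin{equation}\label{eq:pinsker}
\Big|\pi(S)-\frac{|S|}m\Big|\leq\sqrt{D(\pi)/2}\quad\text{for }S\subseteq[m],\qquad \sum_\sigma\Big(\sqrt{\pi(\sigma)}-\sqrt{1/m}\Big)^2\leq D(\pi).
\end{equation}

\section{Proofs Pertaining to Guarantees}\label{app:lower}

\subsection{Proof of Proposition~\ref{prop:tilt}}

Set $R=2\cdot10^5$ and $c_0=10^{-3}R^{-3}$. A probability vector $\lambda=(\lambda_0,\ldots,\lambda_n)$ induces the marginals $\bar\lambda_\ell(\sigma)=\sum_i\lambda_i\one[x^i_\ell=\sigma]$. Let
\[
F(\lambda)=\sum_{\ell=1}^kD(\bar\lambda_\ell),
\]
and call $\lambda$ \textbf{balanced} if $F(\lambda)\leq g$. For $I\subseteq[n]$, let $\Lambda(I)$ consist of the probability vectors supported on $\{0\}\cup I$ with $\lambda_i\leq100/n$ for all $i\in I$. This set is compact and convex, and it contains the point mass at $0$.

\begin{lemma}\label{lm:duality}
If $|I|\geq0.52n$ and $\Lambda(I)$ contains no balanced vector, then the conclusion of Proposition~\ref{prop:tilt} holds.
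\end{lemma}

\begin{proof}
Let $\lambda^*$ minimize $F$ on $\Lambda(I)$, and put $p=\bar\lambda^*_1\times\cdots\times\bar\lambda^*_k$. For $\lambda\in\Lambda(I)$, the one-sided derivative of $F$ at $\lambda^*$ toward $\lambda$ is
\[
\sum_{\ell,\sigma}\bar\lambda_\ell(\sigma)\log\big(m\bar\lambda^*_\ell(\sigma)\big)-F(\lambda^*),
\]
where the value $-\infty$ is allowed. By minimality, the derivative is nonnegative. Therefore
\[
\sum_i\lambda_i\log\big(m^kp(x^i)\big)\geq F(\lambda^*)>g\qquad\text{for all }\lambda\in\Lambda(I).
\]
The point mass at $0$ gives $p(x^0)\geq m^{-k}e^g$. If at least $n/100$ indices $i\in I$ had $p(x^i)<m^{-k}e^g$, the uniform distribution on them would lie in $\Lambda(I)$ and violate the last display. So at least $0.51n$ indices satisfy the required inequality.
\end{proof}

The dimension count takes the following standard form.

\begin{lemma}\label{lm:rank}
Let $\lambda^j,v^j\in\R^{n+1}$ be indexed by a finite set, and let $j,j'$ be independent random indices with the same distribution. Then
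\[
\big(\E\langle\lambda^j,v^j\rangle\big)^2\leq(n+1)\,\E\big[\langle\lambda^j,v^{j'}\rangle^2\big].
\]
\end{lemma}

\begin{proof}
Let $\pi_j$ be the probability of $j$. The matrix $M_{jj'}=\sqrt{\pi_j\pi_{j'}}\langle\lambda^j,v^{j'}\rangle$ has rank at most $n+1$. If $Q$ is the orthogonal projection onto its column space, the Cauchy--Schwarz inequality for the Frobenius norm gives $(\mathrm{tr}\,M)^2=(\mathrm{tr}\,QM)^2\leq\|Q\|_F^2\|M\|_F^2\leq(n+1)\|M\|_F^2$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:tilt}]
By Lemma~\ref{lm:duality}, it suffices to derive a contradiction from the assumption that $\Lambda(I)$ contains a balanced vector whenever $|I|\geq0.52n$. We will use that $(n+1)g\leq2c_0km$.

\medskip\noindent\emph{Case 1: $m<R$.} For each agent $\ell$, let $\sigma_\ell$ be the action other than $x^0_\ell$ that occurs least often among $x^1_\ell,\ldots,x^n_\ell$. Let $I_\ell=\{i\in[n]\colon x^i_\ell\neq\sigma_\ell\}$, and call $\ell$ good if $|I_\ell|\geq0.52n$. For $m\geq4$, the discarded fraction $1-|I_\ell|/n$ is at most $1/3$, so all agents are good. For $m=3$, its average over $\ell$ is at most $\frac12(1-\frac1{13})=\frac6{13}$. By Markov's inequality, at least a fraction $1-\frac{6/13}{0.48}=\frac1{26}$ of the agents are good.

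Choose a balanced $\lambda^\ell\in\Lambda(I_\ell)$ for good $\ell$, and put $\lambda^\ell=0$ otherwise. Define $v^\ell_i=1/m-\one[x^i_\ell=\sigma_\ell]$ for $i=0,\ldots,n$. Then $\langle\lambda^\ell,v^\ell\rangle=1/m$ for good $\ell$. For a balanced $\lambda$, Pinsker's inequality bounds the average of $\langle\lambda,v^{\ell'}\rangle^2$ over $\ell'$ by $g/(2k)$. Lemma~\ref{lm:rank}, with a uniformly random agent, gives
\[
\frac1{(26m)^2}\leq\frac{(n+1)g}{2k}\leq c_0m.
\]
This contradicts $m<R$ and the choice of $c_0$.

\medskip\noindent\emph{Case 2: $m\geq R$.} Let $E_\ell$ consist of $x^0_\ell$ and the actions that occur more than $Rn/m$ times among $x^1_\ell,\ldots,x^n_\ell$. Then $|E_\ell|\leq1+m/R\leq10^{-5}m$.

Draw $j=(\ell,S)$ as follows. The agent $\ell$ is uniform, and each action outside $E_\ell$ is put in $S$ independently with probability $1/4$. Let $I_j=\{i\in[n]\colon x^i_\ell\notin S\}$, and call $j$ good if $|I_j|\geq0.52n$. The expected discarded fraction is at most $1/4$, so $j$ is good with probability at least $1/3$. Choose a balanced $\lambda^j\in\Lambda(I_j)$ for good $j$, and put $\lambda^j=0$ otherwise. Define
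\[
\xi(\sigma)=\big(\tfrac14-\one[\sigma\in S]\big)\one[\sigma\notin E_\ell],\qquad v^j_i=\xi(x^i_\ell)-\frac1m\sum_\sigma\xi(\sigma).
\]
For every probability vector $\lambda$,
\begin{equation}\label{eq:pairing}
\langle\lambda,v^j\rangle=\sum_{\sigma\notin E_\ell}\Big(\bar\lambda_\ell(\sigma)-\frac1m\Big)\xi(\sigma).
\end{equation}
Given $\ell$, the variables $\xi(\sigma)$ in this sum are independent, with mean $0$ and variance $3/16$.

We first bound the right-hand side of Lemma~\ref{lm:rank}. Fix a balanced $\lambda\in\Lambda([n])$. For $\sigma\notin E_\ell$ we have $\bar\lambda_\ell(\sigma)\leq100R/m$, and thus
\[
\Big(\bar\lambda_\ell(\sigma)-\frac1m\Big)^2\leq\frac{400R}m\Big(\sqrt{\bar\lambda_\ell(\sigma)}-\sqrt{1/m}\Big)^2.
\]
By~\eqref{eq:pinsker} and~\eqref{eq:pairing}, $\E[\langle\lambda,v^{j'}\rangle^2]\leq75Rg/(km)$. The right-hand side of Lemma~\ref{lm:rank} is therefore at most $150Rc_0$.

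We next bound the left-hand side. For good $j$, the marginal $\bar\lambda^j_\ell$ gives no weight to $S$, so
\begin{equation}\label{eq:diagonal}
\langle\lambda^j,v^j\rangle=\frac14\Big(1-\bar\lambda^j_\ell(E_\ell)\Big)-\frac1m\sum_\sigma\xi(\sigma).
\end{equation}
The last term has expected absolute value at most $1/\sqrt m$. To control $\bar\lambda^j_\ell(E_\ell)$, let $b_i$ be the fraction of agents $\ell$ with $x^i_\ell\in E_\ell$, so that $b_0=1$. For any balanced $\lambda$, Pinsker's and Jensen's inequalities give
\[
\sum_i\lambda_ib_i=\frac1k\sum_\ell\bar\lambda_\ell(E_\ell)\leq10^{-5}+\sqrt{g/k}\leq2\cdot10^{-5}.
\]
Hence $\lambda$ puts weight at most $0.04$ on the indices with $b_i>1/2000$. All other indices differ from $0$, so for good $j$,
\[
\bar\lambda^j_\ell(E_\ell)\leq0.04+\frac{100}n\sum_{i\colon b_i\leq1/2000}\one[x^i_\ell\in E_\ell].
\]
The expectation of this upper bound over all $j$ is at most $0.09$. By~\eqref{eq:diagonal},
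\[
\E\langle\lambda^j,v^j\rangle\geq\frac14\Big(\frac13-0.09\Big)-\frac1{\sqrt m}\geq\frac1{20}.
\]
Lemma~\ref{lm:rank} now gives $1/400\leq150Rc_0$, which is false.
\end{proof}

\subsection{Proof of the Lower Bound in Theorem~\ref{th:main}}

Fix a game. We will choose $c\leq1$, so we may assume that
\begin{equation}\label{eq:assume}
\alpha+\beta\leq(1/m+1/t)^{k-1}.
\end{equation}
Replacing $W(x,y)$ by $1-W(y,x)$ exchanges the teams. We may therefore also assume that some distribution $P$ on $X$ satisfies $W(P,y)\geq1/2$ for all $y$. Put $n=\lceil2\cdot10^5\,t\rceil\leq3\cdot10^5\,t$.

\begin{lemma}\label{lm:sample}
There are profiles $x^0,\ldots,x^n$ such that, for every $y\in X$,
\begin{equation}\label{eq:cover}
W(x^0,y)\geq\frac12\qquad\text{or}\qquad\frac1n\sum_{i=1}^nW(x^i,y)\geq0.495,
\end{equation}
and such that $\frac1n\sum_{i=1}^n\agr(x^i,x^0)\geq\E_{x\sim P}\,\agr(x,x^0)-\frac1{200}$.
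\end{lemma}

\begin{proof}
Let $x^0$ be a best reply to the uniform distribution. Since that distribution is a product, $\sum_y(1-W(x^0,y))\leq\beta m^k$. By~\eqref{eq:assume} and~\eqref{eq:scale}, the number of $y$ with $W(x^0,y)<1/2$ is at most
\[
2\beta m^k\leq2m(1+m/t)^{k-1}\leq km\,e^{2t}\leq e^{4t}.
\]
Draw $x^1,\ldots,x^n$ independently from $P$. By Hoeffding's inequality, the sample average of a fixed $[0,1]$-valued function falls more than $1/200$ below its mean with probability at most $e^{-n/20000}\leq e^{-10t}$. Apply this to $W(\cdot,y)$ for each of these $y$, and to $\agr(\cdot,x^0)$. The total failure probability is at most $(e^{4t}+1)e^{-10t}<1$.
\end{proof}

We distinguish two ranges of $m/t$. Let $c_1=1/(3\cdot10^6)$.

\medskip\noindent\emph{Case 1: $m/t\geq2/c_1$.} Let $\nu$ put weight $1/2$ on $x^0$ and weight $1/(2n)$ on each of $x^1,\ldots,x^n$, adding weights when profiles coincide. By~\eqref{eq:cover}, $W(\nu,y)\geq1/5$ for all $y$. The product $p$ of the marginals of $\nu$ satisfies $p(x)\geq\nu(x)^k\geq(2n)^{1-k}\nu(x)$. Hence
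\[
\alpha\geq\frac15(2n)^{1-k}\geq(10n)^{1-k}\geq\Big(\frac{c_1}t\Big)^{k-1}\geq\Big(\frac1m+\frac{c_1}{2t}\Big)^{k-1}.
\]

\medskip\noindent\emph{Case 2: $m/t<2/c_1$.} Let $g=c_0\min\{k,km/n\}$ and $h=km/t$. In this range, $g\geq c_2h$ for an absolute constant $c_2>0$. We claim that
\begin{equation}\label{eq:gain}
\alpha\geq\frac1{200}\,m^{-k}e^g.
\end{equation}

Suppose first that $m\geq4$, or that $m=3$ and $\E_{x\sim P}\,\agr(x,x^0)\geq1/12$. Since $\frac1{12}-\frac1{200}>\frac1{13}$, Proposition~\ref{prop:tilt} applies to the profiles of Lemma~\ref{lm:sample}. Let $p$ be the resulting product distribution, and let $I\subseteq[n]$ be the set of at least $0.51n$ indices that it favors. For each $y$, either $W(x^0,y)\geq1/2$ or
\[
\sum_{i\in I}W(x^i,y)\geq0.495n-0.49n=n/200.
\]
In both cases, some profile of $p$-probability at least $m^{-k}e^g$ earns at least $1/200$ against $y$. This proves~\eqref{eq:gain}.

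Suppose instead that $m=3$ and $\E_{x\sim P}\,\agr(x,x^0)<1/12$. The set $G=\{x\colon\agr(x,x^0)<1/4\}$ then has $P(G)>2/3$. So for each $y$, some $x\in G$ has $W(x,y)\geq1/6$. Let each agent $\ell$ play $x^0_\ell$ with probability $1/4$ and each other action with probability $3/8$. For $x\in G$,
\[
3^kp(x)\geq\big[(3/4)^{1/4}(9/8)^{3/4}\big]^k=(2187/2048)^{k/4}\geq e^{k/100}\geq e^g,
\]
and~\eqref{eq:gain} again follows.

By~\eqref{eq:scale}, $h\geq\sqrt{km}$, so $m\leq h^2$. Thus there is an absolute constant $h_0$ such that $e^{c_2h}/200\geq m\,e^{c_2h/2}$ whenever $h\geq h_0$. For such $h$, inequality~\eqref{eq:gain} gives $\alpha\geq m^{1-k}e^{c_2h/2}$. For $h<h_0$, we use $\alpha+\beta\geq m^{1-k}$ from~\eqref{eq:benchmark}. Since
\[
(1/m+c/t)^{k-1}\leq m^{1-k}e^{ch},
\]
the constant $c=\min\{c_1/2,\ c_2/2,\ (\log2)/h_0\}$ works in all cases. \qed

\section{Proofs Pertaining to the Construction}\label{app:upper}

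We prove Proposition~\ref{prop:construction}, which gives the upper bound in Theorem~\ref{th:main}. If $t$ is below an absolute constant $t_0$, any symmetric game satisfies the claim with $C\geq t_0$. We therefore assume that $t\geq t_0$, where $t_0$ is as large as the estimates below require. Put
\[
r=\lfloor t/10^4\rfloor,\qquad s=\lceil e^{50r}\rceil,\qquad\mu=m/t,\qquad N_1=\big\lceil\sqrt{mt}\,\big\rceil.
\]
Then $r\geq t/(2\cdot10^4)$ and $s\leq e^{t/100}$. By~\eqref{eq:scale},
\begin{equation}\label{eq:s}
s\leq(1+\mu)^{k/100}\leq\mu^{k/50}\qquad\text{if }\mu\geq2.
\end{equation}

\subsection{The Code}

Draw $z^1,\ldots,z^s$ independently and uniformly from $X$. We use the following result of \citet{Agrawal}: if $\hat\pi$ is the empirical distribution of $N$ independent uniform draws from $[m]$, then
\begin{equation}\label{eq:agrawal}
\E\,e^{\eta ND(\hat\pi)}\leq(1-\eta)^{-(m-1)}\qquad\text{for }0\leq\eta<1.
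\end{equation}

\begin{lemma}\label{lm:code}
There is an absolute constant $\mu_0\geq4$ such that, with probability at least $3/4$, all of the following hold.
\begin{enumerate}
\item[(i)] The codewords are distinct.
\item[(ii)] For every $p\in\Pi$ and $N\geq1$, the codewords outside the $N$ most likely ones have total probability at most $s^5(1/m+6/N)^k$.
\item[(iii)] If $\mu\geq\mu_0$, every set of $N\leq N_1$ codewords uses at least $7kN/8$ distinct pairs $(\ell,z^i_\ell)$.
\end{enumerate}
\end{lemma}

\begin{proof}
By~\eqref{eq:scale}, property (i) fails with probability at most $s^2m^{-k}\leq e^{-49t/50}$.

For (ii), let $\sigma_1,\ldots,\sigma_N$ be independent uniform actions with empirical distribution $\hat\pi$, and put
\[
G=\max_\pi\prod_{i=1}^N m\pi(\sigma_i)=e^{ND(\hat\pi)},
\]
where the maximum is over distributions on $[m]$. We claim that $\E\sqrt G\leq(1+6m/N)^{N/2}$. For $N\geq m$, inequality~\eqref{eq:agrawal} gives $\E\sqrt G\leq(4^{m/N})^{N/2}$, and $4^u\leq1+3u$ on $[0,1]$. For $N<m$, each possible value of $\hat\pi$ has probability at most $e^{-ND(\hat\pi)}$. Hence $\E G\leq\binom{N+m-1}N\leq(6m/N)^N$, and the claim follows from Jensen's inequality.

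For a fixed set $T$ of $N$ indices, $\max_{p\in\Pi}\prod_{i\in T}m^kp(z^i)$ is a product of $k$ independent copies of $G$. By Markov's inequality for its square root, it exceeds $s^{4N}(1+6m/N)^{kN}$ with probability at most $s^{-2N}$. Summing over $T$ and $N$ gives a failure probability of at most $\sum_{N\geq1}s^{-N}\leq2/s$. Outside this event, for every $p$ and $N\leq s$, the $N$-th largest of the numbers $p(z^i)$ is at most $s^4(1/m+6/N)^k$. This implies (ii).

For (iii), reveal the $kN$ entries of a fixed set of $N\leq N_1$ codewords one at a time. Each entry repeats an earlier action of the same agent with conditional probability at most $N_1/m\leq2/\sqrt\mu$. The probability of more than $kN/8$ repetitions is at most
\[
2^{kN}(2/\sqrt\mu)^{kN/8}\leq(4\mu^{-1/16})^{kN}.
\]
By~\eqref{eq:s}, the sum over all sets is at most $\sum_{N\geq1}(4\mu^{1/50-1/16})^{kN}$, which is below $1/8$ for large $\mu_0$. The first two failure probabilities add up to less than $1/8$ for large $t_0$.
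\end{proof}

\subsection{The Tournament}

For $\theta\in\R^{k\times m}$ and $x\in X$, write $\theta(x)=k^{-1/2}\sum_\ell\theta_{\ell,x_\ell}$, and let $\|\theta\|$ be the Euclidean norm. The symbol $\E_y$ denotes the average over a uniform $y\in X$.

Independently of the code, give each $i\in[s]$ an array $\gamma^i\in\R^{k\times m}$ of independent standard Gaussians. Its \textbf{forecast} is
\[
w_i(x)=\frac{e^{\gamma^i(x)}}{\E_y\,e^{\gamma^i(y)}},\qquad\text{so that }\E_y\,w_i(y)=1.
\]
Given the code and the forecasts, decide all pairs $\{i,j\}$ independently, with $j$ beating $i$ with probability
\[
\frac{w_j(z^i)}{w_j(z^i)+w_i(z^j)}.
\]
Call $H\subseteq[s]$ \textbf{predictable} if $|H|\leq8r^5$ and some $\theta\in\R^{k\times m}$ satisfies
\begin{equation}\label{eq:predictable}
\|\theta\|^2\leq10r\qquad\text{and}\qquad\E_y\big[e^{\theta(y)}\big]\sum_{i\in H}e^{-\theta(z^i)}\leq16r.
\end{equation}

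\begin{lemma}\label{lm:tournament}
With probability at least $3/4$, for every predictable $H$ some $j\notin H$ beats all members of $H$.
\end{lemma}

\begin{proof}
Fix $H$ and condition on $(z^i,\gamma^i)_{i\in H}$. These data determine whether $H$ is predictable. Suppose it is, and fix $\theta$ as in~\eqref{eq:predictable}. Given also $z^j$ and $\gamma^j$, an index $j\notin H$ beats all of $H$ with probability
\[
\prod_{i\in H}\Big(1+\frac{w_i(z^j)}{w_j(z^i)}\Big)^{-1}\geq\exp\Big(-\sum_{i\in H}\frac{w_i(z^j)}{w_j(z^i)}\Big).
\]
Average over $z^j$. By Jensen's inequality and $\E_y\,w_i(y)=1$, the result is at least $e^{-\psi(\gamma^j)}$, where
\[
\psi(\gamma)=\sum_{i\in H}\E_y\,e^{\gamma(y)-\gamma(z^i)}.
\]
For a standard Gaussian array $\gamma$, a shift by $\theta$ and Jensen's inequality give
\[
\E\,e^{-\psi(\gamma)}=\E\,e^{-\psi(\gamma+\theta)-\langle\gamma,\theta\rangle-\|\theta\|^2/2}\geq e^{-\E\psi(\gamma+\theta)-5r}.
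\]
Each $\gamma(y)-\gamma(z^i)$ is a centered Gaussian of variance at most $2$, so its exponential has mean at most $e$. By~\eqref{eq:predictable}, $\E\psi(\gamma+\theta)\leq16er$. Since $16e+5<49$, each $j\notin H$ succeeds with conditional probability at least $e^{-49r}$.

These events are conditionally independent across $j$. All of them fail with probability at most $\exp(-(s-8r^5)e^{-49r})\leq\exp(-e^r/2)$. There are at most $(s+1)^{8r^5}=e^{O(r^6)}$ sets to consider, so a union bound completes the proof for large $t_0$.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:construction}}

Fix a realization for which the conclusions of Lemmas~\ref{lm:code} and~\ref{lm:tournament} hold, and form the symmetric game of Section~\ref{sec:upper}. Then $\alpha=\beta$. By~\eqref{eq:reply}, it suffices to find, for each $p\in\Pi$, a predictable set $H$ for which $\sum_{i\notin H}p(z^i)$ is small.

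\medskip\noindent\emph{Case 1: $\mu<\mu_0$.} Let $H$ index the $r$ most likely codewords. It is predictable with $\theta=0$. By~\eqref{eq:scale}, $2s^5\leq e^t\leq(1+\mu)^k$. Lemma~\ref{lm:code}(ii) gives
\[
\alpha+\beta\leq\Big[(1+\mu)\Big(\frac1m+\frac6r\Big)\Big]^k\leq\Big(\frac1m+\frac1t+\frac{6(1+\mu_0)}r\Big)^k\leq\Big(\frac1m+\frac Ct\Big)^k
\]
for an absolute constant $C$. Since also $\alpha+\beta\leq1$, the exponent $k$ may be replaced by $k-1$.

\medskip\noindent\emph{Case 2: $\mu\geq\mu_0$.} Let $T$ index the $\min\{s,N_1\}$ most likely codewords, omitting any of probability zero. We have $t\sqrt\mu\leq N_1\leq m$. By Lemma~\ref{lm:code}(ii) and~\eqref{eq:s},
\begin{equation}\label{eq:far}
\sum_{i\notin T}p(z^i)\leq\mu^{k/10}\Big(\frac7{t\sqrt\mu}\Big)^k\leq\Big(\frac7t\Big)^k.
\end{equation}
Write $\log_+u=\max\{0,\log u\}$. For $i\in T$, define
\[
U_i=\frac1k\sum_\ell\log_+\big(rp_\ell(z^i_\ell)\big),\qquad V_i=\frac1k\sum_\ell\log_+\frac1{rp_\ell(z^i_\ell)},
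\]
so that $p(z^i)=r^{-k}e^{k(U_i-V_i)}$. We first show that
\begin{equation}\label{eq:V}
\sum_{i\in T}e^{-4V_i/3}\leq8r.
\end{equation}
Order $T$ by increasing $V_i$, and let $V_{(N)}$ be the $N$-th value. By Lemma~\ref{lm:code}(iii), the first $N$ codewords use $L\geq7kN/8$ distinct pairs $(\ell,\sigma)$. The probabilities $p_\ell(\sigma)$ of these pairs add up to at most $k$. The function $u\mapsto\log_+(1/(ru))$ is nonnegative, convex, and nonincreasing. Dropping repeated pairs and applying Jensen's inequality, we obtain
\[
kNV_{(N)}\geq L\log_+\frac L{kr}\geq\frac{7kN}8\log_+\frac{7N}{8r}.
\]
The left-hand side of~\eqref{eq:V} is therefore at most $\int_0^\infty\min\{1,(8r/(7u))^{7/6}\}\,du=8r$.

Let $H=\{i\in T\colon3U_i\geq V_i\}$. For $i\in T\setminus H$, we have $p(z^i)\leq r^{-k}e^{-2kV_i/3}\leq r^{-k}e^{-4V_i/3}$ because $k\geq2$. By~\eqref{eq:V},
\begin{equation}\label{eq:near}
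\sum_{i\in T\setminus H}p(z^i)\leq8r^{1-k}.
\end{equation}

It remains to check that $H$ is predictable. Take
\[
\theta_{\ell,\sigma}=\frac4{\sqrt k}\log_+\big(rp_\ell(\sigma)\big).
\]
Then $\theta(z^i)=4U_i$, so~\eqref{eq:V} gives $\sum_{i\in H}e^{-\theta(z^i)}\leq8r$. Since $U_i\leq\log r$, it also gives $|H|\leq8r^5$. The inequality $(\log_+u)^2\leq4u/e^2$ yields $\|\theta\|^2\leq64r/e^2\leq10r$. Finally,
\[
\E_y\,e^{\theta(y)}=\prod_{\ell=1}^k\frac1m\sum_\sigma\max\{1,rp_\ell(\sigma)\}^{4/k}.
\]
For $k\geq4$, concavity bounds this product by $(1+r/m)^4\leq2$. For $k\in\{2,3\}$, each summand is at most $1+r^2p_\ell(\sigma)^2$. The product is then at most $(1+r^2/m)^3\leq2$, because $r^2\leq10^{-8}km$ by~\eqref{eq:scale}. Thus~\eqref{eq:predictable} holds.

Combining~\eqref{eq:reply}, \eqref{eq:far}, and~\eqref{eq:near}, we conclude that
\[
\alpha+\beta\leq2\Big(\frac7t\Big)^k+16r^{1-k}\leq30\Big(\frac{2\cdot10^4}t\Big)^{k-1}\leq\Big(\frac{6\cdot10^5}t\Big)^{k-1}.
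\]
This proves Proposition~\ref{prop:construction} and completes the proof of Theorem~\ref{th:main}. \qed

\end{document}
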